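\documentclass{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{MINIMUM MASS AND MINIMUM VELOCITY\\
OF LORENTZ-VIOLATING DARK MATTER HALOS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact mass threshold for halos of particles whose speed tends to
$v_0>0$ at zero momentum. Halos of mass $M$ and speed $u<v_0$ exist if and only
if $M>M_*(1-u^2/v_0^2)$, where $M_*$ is given explicitly by the bound on the
phase-space density. Up to and including this threshold we prove dispersal in
time average for the full nonlinear dynamics, with no assumption of symmetry.
\end{abstract}

Allen~\cite{allen} used the virial theorem to argue that dark matter with
kinetic energy $T(p)=v_0p+p^2/2\widetilde m+\ldots$ is weakly bound, and should
therefore form fewer small clumps and cusps. The same idea appears in
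Refs.~\cite{mondragon,yokoo}. These estimates treat a test particle in a
prescribed potential, and they leave some binding at every mass. (Later studies
of Lorentz-violating dark matter~\cite{blas} concern a different mechanism, a
coupling to an aether field.) Here the particles generate their own
time-dependent field. If their number density in phase space is at most $\eta$,
we find that binding is lost altogether at the mass
\begin{equation}\label{main}
M_*(u)=M_*\left(1-\frac{u^2}{v_0^2}\right),\qquad
M_*=\frac{\sqrt3\,\omega_3}{4\pi}\,\frac{v_0^{3/2}}{G^{3/2}m^2\eta^{1/2}} .
\end{equation}
Here $m$ is the gravitational mass of a particle, $u$ is the speed of the clump
in the preferred frame, and $\omega_3\approx2.018$ is the Lane--Emden constant.
Every clump of mass at most $M_*(u)$ disperses (Section 2), while halos of every
larger mass exist (Section 3). A system with $M<M_*$ loses its kinetic energy
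from the whole region $|x|\le v_0t\sqrt{1-M/M_*}$, and this speed is optimal
(Sections 4 and 5). Dispersal is always meant in time average. Just above $M_*$
we obtain bounds of optimal order on the binding energy and central density
(Section 6).

The use of a phase-space bound goes back to Tremaine and Gunn~\cite{tg}. The
constant $M_*$ is Chandrasekhar's \emph{maximum} mass~\cite{chandra,lieb} with
$c$ replaced by $v_0$. A related constant governs collapse in the relativistic
Vlasov--Poisson system~\cite{ktz}, and mass thresholds for static energy
minimizers occur in the work of Lions~\cite{lions}. Velocity-dependent critical
masses, defined variationally, are known for boson stars and half-wave
equations~\cite{fjl}. The closest dynamical results known to us are the minimal
velocity estimates of Ref.~\cite{bfg}, which concern decaying solutions of the
boson star equation with short-range forces. We treat Newtonian attraction up
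to the exact threshold. The main new step is a proof that the stress tensor,
including its gravitational part, is nonnegative on average.

\section{Dynamics and Stress}

Let us first specify the model, in units with $G=m=1$. We assume that
$T\in C^2[0,\infty)$ and that, with $v=T'$,
\[
T(0)=0,\qquad v(0)=v_0>0,\qquad T''>0,\qquad pv\le CT .
\]
Write $\widetilde m=1/T''(0)$ and $v_\infty=\sup v$. (This covers both
$v_0p+p^2/2\widetilde m$ and the full law
$[(p+\overline m/2)^2+m^2]^{1/2}-\mbox{const}$ of Ref.~\cite{mondragon}.)
Arrows are used only for $\vec p$, $\vec v=v\vec p/p$ and $\vec u$, to
distinguish them from their magnitudes. The distribution $f(t,x,\vec p)$ obeys
\begin{equation}\label{vlasov}
\partial_tf+\vec v\cdot\nabla_xf+\nabla U\cdot\nabla_pf=0,\qquad
U=\rho*|x|^{-1},\qquad 0\le f\le\eta .
\end{equation}
The last condition is preserved by Liouville's theorem. Define
\[
(\rho,\,j,\,P,\,K,\,D)=\int\bigl(1,\ \vec v,\ \vec p,\ T,\ p(v-v_0)\bigr)f\,d^3p
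\]
and, with $e=(x-x')/|x-x'|$, the stress tensor
\[
S(x)=\int\vec p\otimes\vec v\,f\,d^3p
-\frac12\rho(x)\int\frac{e\otimes e}{|x-x'|}\,\rho(x')\,d^3x' .
\]
It is symmetric because $\vec v$ is parallel to $\vec p$. Integrals with no
measure indicated are over space. The mass is $M=\int\rho$, and the energy is
$E=\int K-W$ with $W=\frac12\int\rho U$.

By a \emph{solution} we mean a weak solution of (\ref{vlasov}) for $t\ge0$,
with $0<M<\infty$ and $\sup_t\int K<\infty$, which satisfies
$\partial_t\rho+\nabla\cdot j=0$ and the momentum balance
\begin{align}\label{balance0}
\frac{d}{dt}\int a\cdot P={}&
\iint\vec p\cdot(\partial_t+\vec v\cdot\nabla)a\;f\,d^3x\,d^3p\notag\\
&-\frac12\iint\rho(x)\rho(x')\,\frac{[a(x)-a(x')]\cdot e}{|x-x'|^2}\,d^3x\,d^3x'
\end{align}
for smooth vector fields $a(t,x)$ that are bounded together with their
derivatives. (By mollification, Lipschitz dependence on $t$ suffices.) Both
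balance laws follow from (\ref{vlasov}) by integration whenever the support of
$f$ is bounded on bounded time intervals. Expanding $a(x')$ about $x$ gives
\begin{equation}\label{balance}
\frac{d}{dt}\int a\cdot P=\int\left(P\cdot\partial_ta+\nabla a:S\right)
+O\!\left(M^2\Lip\nabla a\right),
\end{equation}
where $(\nabla a)_{ij}=\partial_ja_i$, the colon contracts both indices, and
$\Lip$ is the Lipschitz constant in $x$.

Let $\theta_\nu$ be the radial solution of $\nabla^2\theta=-\theta_+^\nu$ with
$\theta(0)=1$. For $1\le\nu<5$ it has a zero, beyond which $-r^2\theta_\nu'$ is
a positive constant $\omega_\nu$~\cite{chandra}. We will use the sharp
inequality of Ref.~\cite{lieb}, whose optimizer is $(\theta_3)_+^3$: for every
nonnegative $\rho\in L^1\cap L^{4/3}$,
\begin{equation}\label{LO}
W\le\sigma\Bigl(\int\rho\Bigr)^{2/3}\int\rho^{4/3},\qquad
\sigma=\frac34\Bigl(\frac{4\pi}{\omega_3^2}\Bigr)^{1/3}\approx1.092 .
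\end{equation}

For a vector $y$ with $|y|=u<v_0$, the ellipsoid $v_0p-y\cdot\vec p<s$ has
volume
\begin{equation}\label{ellipsoid}
\frac{2\pi s^3}{3}\int_{-1}^1\frac{d\zeta}{(v_0-u\zeta)^3}
=\frac{\kappa_us^3}{\eta},\qquad
\kappa_u=\frac{4\pi\eta v_0}{3(v_0^2-u^2)^2}.
\end{equation}
Thus $M_*(u)=\omega_3(4\pi\kappa_u)^{-1/2}$. At given $\rho$, the integral of
$(v_0p-y\cdot\vec p)f$ is least when $f=\eta$ on such an ellipsoid and $f=0$
outside it. In that case $\rho=\kappa_us^3$ and the integral is $3s\rho/4$.
Since $\kappa_u$ increases with $u$, we have for all $|y|\le u$
\begin{equation}\label{fill}
\int(v_0p-y\cdot\vec p)f\,d^3p\ \ge\ \tfrac34\kappa_u^{-1/3}\rho^{4/3}
=\sigma M_*(u)^{2/3}\rho^{4/3}.
\end{equation}

Set $h=\rho+K+\rho U$. From (\ref{LO}), (\ref{fill}), $v_0p\le T\le pv$ and
$v\le v(1)+pv$, every solution satisfies
\[
\int h+\int\rho^{4/3}\le C,\qquad |j|+|P|+|S|\le Ch,
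\]
with constants independent of time. Throughout, $\chi_L(x)=\chi(x/L)$, where
$0\le\chi\le1$ is smooth and radial, equal to $1$ for $|x|\le1$ and to $0$ for
$|x|\ge2$.

\section{Dispersal of Light Clumps}

A clump is usually part of a larger system, so we need a local version of
(\ref{LO}) with the same constant. Let $\lambda(x)\ge0$ be bounded and
Lipschitz. Suppose that the set $\{\lambda>0\}$ carries mass at most $\mu$ in
each ball of radius $\ell$. Apply (\ref{LO}) to the part of $\rho$ in
$\{\lambda>s\}\cap\{|x-z|<\ell\}$, integrate over $s>0$ and over $z$, and
divide by the volume of the ball. The right side is at most
$\sigma\mu^{2/3}\int\lambda\rho^{4/3}$. On the left, the pair $x,x'$ acquires
the weight $\min\{\lambda(x),\lambda(x')\}$ times the fractional overlap of the
balls centered at $x$ and $x'$. This overlap is at least $1-|x-x'|/\ell$, so
the weight is at least
\[
\lambda(x)-|x-x'|\left(\Lip\lambda+\ell^{-1}\sup\lambda\right).
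\]
Combining the result with (\ref{fill}), we obtain
\begin{align}\label{local}
\int\lambda\,(\tr S-y\cdot P)\ \ge\ \int\lambda D
&-\sigma\left[\mu^{2/3}-M_*(u)^{2/3}\right]\int\lambda\rho^{4/3}\notag\\
&-M^2\left(\Lip\lambda+\ell^{-1}\sup\lambda\right)
\end{align}
for any field $y(x)$ with $|y|\le u<v_0$ on $\{\lambda>0\}$. The value
$\ell=\infty$ is allowed.

The term $D$ is what lets us reach the threshold itself. Splitting the momentum
integrals at any $p_1>0$ gives
\begin{equation}\label{split}
\rho\le\frac{4\pi}{3}\eta p_1^3+\frac{D}{p_1[v(p_1)-v_0]},\qquad
K\le T(p_1)\rho+\frac{v(p_1)\,D}{v(p_1)-v_0}.
\end{equation}

Let $X(t)$ be any Lipschitz path with $|\dot X|\le u<v_0$. The mass that
accompanies it is
\[
M_X=\sup_L\ \limsup_{t\to\infty}\int_{|x-X(t)|<L}\rho .
\]
Suppose that $M_X\le M_*(u)$. In (\ref{balance}) take $a=\chi_L(z)z$ with
$z=x-X(t)$. Then $\partial_ta=-(\nabla a)\dot X$, and $\nabla a-\chi_LI$ is
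bounded and supported in $L\le|z|\le2L$. Use (\ref{local}) with
$\lambda=\chi_L(z)$, $y=\dot X$ and $\ell=\infty$. For $L\ge R\ge1$ this gives
\[
\int_{|z|<R}D\le\frac{d}{dt}\int a\cdot P+C\int_{L\le|z|\le2L}h+\frac CL+o(1)
\qquad(t\to\infty).
\]
Since $|\int a\cdot P|\le CL$, the derivative has zero long-time average. Now
sum over $L=2^iR$ for $0\le i<J$. The shells do not overlap, so the upper limit
of the time average of $\int_{|z|<R}D$ is at most $C/J$. As $J$ is arbitrary,
this limit is zero. Letting $p_1\to0$ in (\ref{split}) gives our first result.

\medskip\noindent
\emph{For any solution, and any path with $|\dot X|\le u<v_0$ and
$M_X\le M_*(u)$,}
\begin{equation}\label{path}
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau dt\int_{|x-X(t)|<R}\rho=0
\qquad\mbox{\emph{for every} }R .
\end{equation}
The total mass is unrestricted, and the clump may rotate, pulsate or accelerate.

\section{Moving Halos}

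We next show that the threshold cannot be raised. A \emph{halo} with velocity
$\vec u$ is a solution of the form $f(x-\vec ut,\vec p)$. There is no boost
symmetry, so each velocity needs its own construction.

For $u<v_\infty$ let $g(\vec p)$ be $T-\vec u\cdot\vec p$ minus its minimum
value. Let $\Omega(s)$ be the volume of $\{g<s\}$, which is finite, continuous,
and zero for $s\le0$. As $s\downarrow0$ it is asymptotic to a positive multiple
of $s^\nu$, with three cases. If $u<v_0$, then $p=O(s)$ on this set, so
(\ref{ellipsoid}) gives $\eta\Omega\simeq\kappa_us^3$ and $\nu=3$. If $u=v_0$,
the angular integration gives
\[
\Omega=2\pi\int_0^\infty p^2\min\Bigl\{2,\frac{(s-T+v_0p)_+}{v_0p}\Bigr\}dp
\simeq\frac{\pi\widetilde m}{v_0}s^2 ,
\]
so $\nu=2$. If $u>v_0$, then $g$ has a nondegenerate minimum at nonzero
momentum, and $\nu=3/2$.

Choose $0<\eta'\le\eta$, and let $\psi$ be a regular radial solution of
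\[
\nabla^2\psi=-4\pi\eta'\Omega(\psi),\qquad\psi(0)=s .
\]
With $\psi=s\theta(r/r_s)$ and $r_s^2=s/[4\pi\eta'\Omega(s)]$, this becomes
\begin{equation}\label{volterra}
\theta(r)=1-\int_0^r\zeta\Bigl(1-\frac\zeta r\Bigr)
\frac{\Omega(s\theta(\zeta))}{\Omega(s)}\,d\zeta .
\end{equation}
For $\theta\le1$ the nonlinearity is continuous and bounded, so a solution
exists for all $r$. As $s\to0$ the nonlinearity converges uniformly to the
Lipschitz function $\theta_+^\nu$. Gronwall's inequality then gives
$\theta\to\theta_\nu$ in $C^1$ on bounded intervals. For small $s$, therefore,
$\psi$ has a zero at some radius $R$. Define
\begin{equation}\label{halo}
f=\eta'\quad\mbox{where }g(\vec p)<\psi(|x-\vec ut|),\qquad
f=0\quad\mbox{elsewhere}.
\end{equation}
Its density is $\eta'\Omega(\psi)$, so its potential is $U=\psi+M/R$. Up to a
constant, $g-\psi$ is the one-particle Hamiltonian in the coordinates
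$x-\vec ut$. Every smooth function of it solves the transport equation in
(\ref{vlasov}), and by dominated convergence so does (\ref{halo}).

The mass is
\begin{equation}\label{mass}
M=-R^2\psi'(R)=[\omega_\nu+o(1)]\left(\frac{s^3}{4\pi\eta'\Omega(s)}\right)^{1/2}.
\end{equation}
For $\eta'=\eta$ and $s\to0$, it tends to $M_*(u)$ if $u<v_0$, and to zero if
$u\ge v_0$. At fixed $s$ it is exactly proportional to $\eta'^{-1/2}$, so every
larger mass is reached by lowering $\eta'$. Conversely, (\ref{path}) with
$X=\vec ut$ excludes halos with $M\le M_*(u)$. The classification is thus
complete.

\medskip\noindent
\emph{For $u<v_\infty$, a halo with mass $M>0$ and velocity $\vec u$ exists if
and only if}
\begin{equation}\label{iff}
\frac{M}{M_*}+\frac{u^2}{v_0^2}>1 .
\end{equation}

\section{Positivity of the Stress}

Equation (\ref{path}) follows one slow path at a time. It leaves open the
possibility that fast clumps, which (\ref{iff}) permits, remain in a slowly
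growing region by scattering from one another. To exclude this we must control
all components of $S$. They have no definite sign at a given instant: if all
momenta are nearly parallel, gravity makes the transverse stress negative.

Introduce the logarithmic time average and the mass of the heaviest late-time
clump,
\[
\langle F\rangle_\tau=\frac1{\log\tau}\int_1^\tau F(t)\frac{dt}t,\qquad
M_c=\sup_L\ \limsup_{t\to\infty}M_L(t)\le M,
\]
where $M_L(t)$ is the largest mass in any ball of radius $L$. Suppose that
$M_c\le M_*$. Let $H(y)$ be a smooth, symmetric, positive semidefinite matrix
with $|H|+(1+|y|)|\nabla H|\le C$. At the point $x$ and time $t\ge1$, it is
always evaluated at $y=x/t$.

The idea is to give each clump its own virial identity, with a linear vector
field perpendicular to the momentum of that clump. The unknown motion of the
clump then drops out. Fix $0<\delta<1$ and $L\ge1$, and set
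\[
\rho_L=\chi_L*\rho,\qquad P_L=\chi_L*P,\qquad
k=\frac{P_L}{(|P_L|^2+\delta^4)^{1/2}},
\]
\begin{equation}\label{B}
B=H-(k\cdot Hk)I+(Hk)k^T-k(Hk)^T,\qquad \Gamma=\frac{B}{\rho_L+\delta}.
\end{equation}
The symmetric part of $B$ is $H-(k\cdot Hk)I$. Direct multiplication gives
$k^TB=(1-|k|^2)(Hk)^T$, so $|P_L^TB|\le C\delta^2$ and
\begin{equation}\label{perp}
|P_L^T\Gamma|\le C\delta,\qquad|\Gamma|\le C_\delta .
\end{equation}
Constants marked with $\delta$ may depend on $\delta$, but no constant depends
on $L$ or $t$.

The errors will come from matter at separations of order $L$. Define
\[
q(x)=\int_{L/2\le|x-\xi|<4L}h(\xi)\,d^3\xi,\qquad Q_L=\int hq,\qquad
{\cal E}=Q_L+\frac1L+\frac Lt .
\]
The gradient of $\chi_L$ is supported in this shell. The continuity equation,
and (\ref{balance}) with $a$ a translate of $\chi_L$ times a constant vector,
therefore give
\[
L\left(|\nabla\rho_L|+|\partial_t\rho_L|+|\nabla P_L|+|\partial_tP_L|\right)
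\le C(q+1/L).
\]
The space and time derivatives of $H(x/t)$ are $O(1/t)$, so
\begin{equation}\label{dGamma}
L\left(|\nabla\Gamma|+|\partial_t\Gamma|\right)\le C_\delta\,(q+1/L+L/t).
\end{equation}

We now use in (\ref{balance}) the field
\[
b(x)=\int\rho(\xi)F(x,\xi)\,d^3\xi,\qquad
F(x,\xi)=\chi_L(x-\xi)\,\Gamma(\xi)(x-\xi).
\]
It satisfies $|b|\le C_\delta L$, $\Lip\nabla b\le C_\delta/L$, and
\[
\nabla b=\chi_L*(\rho\Gamma)+O_\delta(q).
\]
By the continuity equation,
$\partial_tb=\int[\rho\,\partial_tF+(j\cdot\nabla_\xi)F]\,d^3\xi$. The derivative
of the factor $x-\xi$ contributes $-\chi_L*(\Gamma j)$. That of $\chi_L$
contributes $O_\delta(q(x))$, and those of $\Gamma$ contribute
$O_\delta({\cal E})$ by (\ref{dGamma}). In particular $b$ is Lipschitz in $t$.
By (\ref{perp}),
\[
\int P\cdot\partial_tb=-\int P_L^T\Gamma j+O_\delta({\cal E})
=O(\delta)+O_\delta({\cal E}).
\]
Since $S$ is symmetric, (\ref{balance}) becomes
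\begin{equation}\label{corrector}
\frac d{dt}\int b\cdot P=\int\Bigl(\chi_L*\frac{\rho H}{\rho_L+\delta}\Bigr):S
-\int\Lambda\tr S+O(\delta)+O_\delta({\cal E}),
\end{equation}
where $\Lambda=\chi_L*[\rho\,(k\cdot Hk)/(\rho_L+\delta)]$.

The first convolution can be simplified. If $|x-\xi|<L/2$, the cutoffs centered
at $x$ and $\xi$ differ only within the shell that defines $q(x)$, so
$|\rho_L(\xi)-\rho_L(x)|\le q(x)$. The remaining points $\xi$ in the convolution
carry mass at most $q(x)$. Also $H$ varies by $O(L/t)$ over its range. Hence
\[
\chi_L*\frac{\rho H}{\rho_L+\delta}=\frac{\rho_L}{\rho_L+\delta}H+O_\delta(q+L/t),
\]
and (\ref{corrector}) can be rewritten as
\begin{equation}\label{three}
\int H:S=\frac d{dt}\int b\cdot P+\int\Lambda\tr S
+\int\frac{\delta\,H:S}{\rho_L+\delta}+O(\delta)+O_\delta({\cal E}).
\end{equation}

Consider the three main terms in turn. Integration by parts shows that the
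first has average $O_\delta(L/\log\tau)$. In the second,
$0\le\Lambda\le C_\delta$ and $\Lip\Lambda\le C_\delta/L$, so (\ref{local}) with
$u=0$ and $\ell=L$ gives
\[
\int\Lambda\tr S\ge-C_\delta/L-C_\delta\bigl[M_L(t)^{2/3}-M_*^{2/3}\bigr]_+ .
\]
The last term tends to zero as $t\to\infty$, because $M_c\le M_*$.

The third term represents dilute matter. The kinetic part of $S$ is positive
semidefinite, so $H:S\ge-C\rho U$. Following Hedberg~\cite{hedberg}, write
$U(x)=\int_0^\infty N(r)r^{-2}dr$, where $N(r)$ is the mass within distance $r$
of $x$. For $r\le L$ we have $N(r)\le\min\{4\pi r^3\rho^*(x)/3,\ \rho_L(x)\}$,
where $\rho^*$ is the Hardy--Littlewood maximal function. Thus
\[
U\le C(\rho^*)^{1/3}\rho_L^{2/3}+M/L .
\]
Now $\delta\rho_L^{2/3}/(\rho_L+\delta)\le\delta^{2/3}$. Moreover
$\int\rho(\rho^*)^{1/3}\le C$, by H\"older's inequality and the maximal
inequality $\|\rho^*\|_{4/3}\le C\|\rho\|_{4/3}$. The third term is therefore at
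least $-C\delta^{2/3}-C/L$.

Average (\ref{three}) over the scales $L=8^i$ with $1\le i\le J$. Their shells
are disjoint, so $\sum_LQ_L\le(\int h)^2\le C$. Averaging also in time,
\begin{equation}\label{rate}
\Bigl\langle\int H:S\Bigr\rangle_\tau\ge-C\delta^{2/3}
-C_\delta\Bigl(\frac1J+\frac{8^J}{\log\tau}\Bigr)-o(1),
\end{equation}
where the term $o(1)$ is absent if $M\le M_*$. Let $\tau\to\infty$, then
$J\to\infty$, then $\delta\to0$.

\medskip\noindent
\emph{For every solution with $M_c\le M_*$, and every $H$ as above,}
\begin{equation}\label{positive}
\liminf_{\tau\to\infty}\Bigl\langle\int H(x/t):S\Bigr\rangle_\tau\ge0 .
\end{equation}
(Centering a virial identity on the matter itself is the idea of the interaction
Morawetz estimate~\cite{ckstt}. That estimate uses the equality of momentum
density and mass current, which fails here and is replaced by (\ref{perp}).)

\section{Minimum Velocity}

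We can now treat an entire expanding region, using an observable of the kind
familiar from many-body scattering theory~\cite{graf}. Suppose that $0<u<v_0$
and $M_c\le M_*(u)$, and fix $u_1\in(u,v_0)$. Choose a smooth, concave,
nondecreasing function $\alpha(r)$ that equals $r$ for $r\le u$ and is constant
for $r\ge u_1$. With $y=x/t$, $r=|y|$ and $\hat y=y/r$, let
$a=\alpha(r)\hat y$. Then
\[
t\,\nabla a=\alpha'I+H,\qquad t\,\partial_ta=-\alpha'y,\qquad
H=\Bigl(\frac\alpha r-\alpha'\Bigr)(I-\hat y\otimes\hat y).
\]
By concavity $H$ is positive semidefinite, and it satisfies the bounds of
Section 4. Equation (\ref{balance}) reads
\[
t\frac d{dt}\int a\cdot P=\int\alpha'(\tr S-y\cdot P)+\int H:S+O(1/t).
\]
The logarithmic average of the left side is $O(1/\log\tau)$, since
$\int a\cdot P$ is bounded. Apply (\ref{positive}) to the second integral. Apply
(\ref{local}) to the first, with $\lambda=\alpha'(|x|/t)$, $\mu=M_\ell(t)$ and
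$u_1$ in place of $u$. Letting $\tau\to\infty$ and then $\ell\to\infty$, we find
\[
\limsup_{\tau\to\infty}\Bigl\langle\int_{|x|\le ut}D\Bigr\rangle_\tau
\le\sigma\left[M_*(u)^{2/3}-M_*(u_1)^{2/3}\right]\sup_t\int\rho^{4/3}.
\]
The right side vanishes as $u_1\downarrow u$. Letting $p_1\to0$ in the second
inequality of (\ref{split}) gives the principal dynamical result.

\medskip\noindent
\emph{If $0<u<v_0$ and $M_c\le M_*(u)$, then}
\begin{equation}\label{cone}
\lim_{\tau\to\infty}\frac1{\log\tau}\int_1^\tau\frac{dt}t\int_{|x|\le ut}K=0 .
\end{equation}
\emph{In particular, every solution with $M<M_*$ satisfies (\ref{cone}) with
$u=v_0\sqrt{1-M/M_*}$. For any larger $u$, some solution of the same mass
violates it.}

\medskip
The last statement follows from (\ref{iff}), by taking a halo of intermediate
speed. By (\ref{fill}) and (\ref{LO}), the gravitational self-energy of the
matter in $|x|\le ut$ vanishes in the same average. By H\"older's inequality, so
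does the largest mass which that matter places in a ball of fixed radius.

The proofs of (\ref{path}) and (\ref{cone}) use the shape of $v$ only through
its monotonicity and the inequality $v(p)>v_0$ for $p>0$. Replacing $v_0$ by a
slightly smaller number therefore extends them to the linear law $T=v_0p$
considered in Ref.~\cite{yokoo}, provided that the mass inequalities are strict.

For $M\le M_*(u)$ it is not necessary to assume that a global solution is
given. Take any compactly supported initial distribution with $0\le f\le\eta$.
As in the usual construction of weak solutions~\cite{horst}, replace $1/r$ by
$\phi=(r^2+r_0^2)^{-1/2}$. The force is then smooth and bounded, and there is a
global energy-conserving solution whose support is bounded at bounded times.
(Round off $T$ at $p=0$, solve by characteristics, and remove the rounding.)
Equations (\ref{LO}) and (\ref{fill}) give
\[
\bigl[1-(M/M_*)^{2/3}\bigr]\int K(t)\le\int K(0).
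\]
In $S$ the kernel $1/r$ becomes $-r\phi'$, which lies between $0$ and $1/r$, so
all our estimates hold with constants independent of $r_0$. By (\ref{rate}), and
(\ref{local}) with $\mu=M$ and $\ell=\infty$, the convergence in (\ref{cone}) is
uniform in $r_0$. The bounds on $\rho$ in $L^1\cap L^{4/3}$ and on $j$ in $L^1$
make $\nabla U$ locally compact in $L^1$ of space and time. A weak limit as
$r_0\to0$ therefore solves (\ref{vlasov}), and it obeys (\ref{cone}) by lower
semicontinuity.

\section{Binding Energy and Cusps}

It remains to see what becomes of the weak binding of Ref.~\cite{allen} above
the threshold. Let $\bar p$ be the mean of $p$ over any distribution with
$0\le f\le\eta$ and finite kinetic energy, and put $v_M=v_0(M/M_*)^{2/3}$.
Equations (\ref{LO}) and (\ref{fill}) give $W\le Mv_M\bar p$. By Jensen's
inequality,
\[
E\ge M\left[T(\bar p)-v_M\bar p\,\right].
\]
Thus $E>0$ when $M\le M_*$. For $v_0<v_M<v_\infty$, minimizing over $\bar p$
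bounds the binding energy per particle:
\begin{equation}\label{binding}
-\frac EM\le\int_{v_0}^{v_M}p\,dv
\simeq\frac29\,\widetilde mv_0^2\Bigl(\frac M{M_*}-1\Bigr)^2 ,
\end{equation}
where $\simeq$ refers to $M\downarrow M_*$. If $E\le0$, we also have
$\bar p\le p_M$, where $p_M$ is the positive root of $T(p)=v_Mp$. Near
threshold $p_M\simeq\frac43\widetilde mv_0(M/M_*-1)$.

Suppose that $E\le0$ and that every particle is bound, so that $T\le U$ wherever
$f>0$. Then $\rho\le\kappa_0U^3$. Since $W<\infty$, Sobolev's inequality gives
$U\in L^6$, and hence $\rho\in L^2$. From $1/r\le1/R+(1/r-1/R)_+$ and the
Schwarz inequality,
\[
U\le M/R+(4\pi R/3)^{1/2}\|\rho\|_2 .
\]
So $U_{\max}=\sup U$ is finite. Optimizing over $R$ and using (\ref{fill}),
\[
U_{\max}^3\le9\pi M\int\rho^2
\le9\pi M\kappa_0^{2/3}U_{\max}^2\int\rho^{4/3}
\le12\pi\kappa_0M^2v_0\bar p\;U_{\max}^2 .
\]
Since $4\pi\kappa_0=\omega_3^2/M_*^2$, this says that
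$U_{\max}\le3\omega_3^2(M/M_*)^2v_0p_M$. Consequently
\begin{equation}\label{core}
\rho\le36\pi\,\omega_3^6\,\eta\,(M/M_*)^6\,p_M^3=O\!\left((M-M_*)^3\right).
\end{equation}
No such configuration has a cusp, whatever its shape, and its greatest possible
density falls to zero at a nonzero mass.

The exponents in (\ref{binding}) and (\ref{core}) are optimal. Take the halos
(\ref{halo}) with $u=0$ and $\eta'=\eta$, in which every particle is bound. Here
$\eta\Omega(s)=\kappa_0s^3[1+O(s)]$, so Gronwall's inequality in
(\ref{volterra}), together with (\ref{iff}), gives $0<M-M_*\le Cs$. The central
density is of order $s^3$. The virial theorem, which is (\ref{balance0}) with
$a=x$ on the support, gives $-E=\iint(pv-T)f\,d^3x\,d^3p$. This is positive and
of order $s^5r_s^3\sim s^2$.

The phase-space bound is essential. The map
$f\mapsto\gamma^2f(\gamma t,\gamma x,\vec p)$ preserves the equation of motion,
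divides $M$ by $\gamma$, and multiplies $\rho$ by $\gamma^2$. By itself, then,
$v_0>0$ does not forbid light and dense halos. In terms of the occupation number
$n=(2\pi\hbar)^3\eta$, equation (\ref{main}) is
\[
M_*\approx7M_\odot\;n^{-1/2}\,(v_0/c)^{3/2}\,(1\,\mbox{GeV}/mc^2)^2 ,
\]
so for a TeV particle the threshold reaches the mass of a dwarf galaxy only if
$n$ is extremely small.

Like the binding estimate of Ref.~\cite{allen}, these results assume Newtonian
gravity with a fixed gravitational mass. Baryons and cosmic expansion are not
included. Equation (\ref{cone}) allows dilute matter with vanishing momenta to
stay behind. Whether the time averages can be removed, and whether the moving
halos are stable, are questions that we leave open.

\end{document}
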